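\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\re{\,{\rm Re}\,}
\def\im{\,{\rm Im}\,}

\begin{document}

\title{A convergent analytical description of the Earth matter effect
on neutrino oscillations, with guaranteed accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We write the evolution matrix of neutrinos in matter as a product of
explicit unitary factors and bound the error of every truncation. The
product converges at all energies for any density profile of finite
variation, with no smallness condition. For two neutrinos each factor
triples the order of the approximation, and the error bound is sharp.
For the solar parameters and the PREM profile, two factors give the
$\nu_2\to\nu_e$ probability to $4\cdot10^{-5}$ at all energies and on
all trajectories, or to $5\cdot10^{-11}$ if mantle and core are treated
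separately. A three-neutrino formula is proved accurate to
$5\cdot10^{-6}$ up to 100 MeV, and a longer product reaches
$5\cdot10^{-11}$ for all energies and oscillation parameters.
\end{abstract}

\maketitle

\section{Introduction}

Solar and supernova neutrinos that cross the Earth are affected by the
potential $V(x)=\sqrt2G_FN_e(x)$ \cite{MSW}. The size of the effect is
set by
\be
\epsilon(x)\equiv\frac{V(x)}{\Delta},\qquad
\Delta\equiv\frac{\Delta m^2}{2E}.
\ee
The regeneration of $\nu_e$ in a general density profile was found to
first order in $\epsilon$ in \cite{IS04,ATV} (see also \cite{HLS}).
Ioannisian, Kazarian, Smirnov and Wyler \cite{IKSW} obtained the second
order. By expanding around a mean potential they reached an estimated
accuracy of a few percent up to 70--80 MeV. They also observed that
terms growing with the path length cancel at second order, and at third
order for constant density.

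Later work applied the Magnus expansion in the basis of matter
eigenstates \cite{IS08,SDM}. From a comparison with numerical
solutions, Ref.~\cite{IS08} reports that its second order two-neutrino
formula is accurate to better than 1\% at all energies for the solar
parameters. It excludes the 1-3 resonance region, 2.7--8 GeV. Other
expansions are given in \cite{Liao,AN,ZP}, and efficient numerical
codes exist \cite{NuFast,Bust}. In these works the accuracy is
assessed by order counting or by numerical tests.

The general unitary expansions have a limited domain of proven
convergence. The Magnus series is guaranteed to converge if
$\int\|H\|dx<\pi$, and this constant cannot be raised \cite{MN}. Fer's
product of exponentials \cite{Fer,BCOR} and the related
superconvergent methods \cite{Daems} roughly double the order at each
step. The guaranteed radius of Fer's product was recently raised from
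2 to about 2.6058 \cite{BG1}, and to almost twice the Magnus radius for
two-level systems \cite{BG2}, for which the recursion is known in
closed form \cite{BBGY}.

Here we construct a product that has no such restriction, and use it
to obtain oscillation probabilities with proven errors. Section II
gives exact expressions and shows that terms growing with the path
length are absent at every order in $\epsilon$. Section III contains
the main result, a cubically convergent expansion, and its accuracy in
the Earth. Three neutrinos are treated in Section IV, and Section V
concludes.

\section{Higher order corrections to the oscillation probabilities}

We begin with two neutrinos, $\nu_f=U(\theta)\nu_{mass}$,
$0<\theta<\pi/4$, and use the matrices
\bea
U(\alpha)&=&\begin{pmatrix}\cos\alpha&\sin\alpha\\
-\sin\alpha&\cos\alpha\end{pmatrix},\quad
Q(q)=\begin{pmatrix}0&-q^*\\ q&0\end{pmatrix},\nonumber\\
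D(\alpha)&=&{\rm diag}(e^{i\alpha/2},e^{-i\alpha/2}).
\eea
The level splitting and the mixing angle in matter follow from
\be
\Delta^me^{2i\theta^m}=\Delta e^{2i\theta}-V .
\label{zeta}
\ee
For antineutrinos $V<0$.

Let $V$ be continuously differentiable apart from finitely many jumps
and kinks. We label the path by a parameter $s$ such that, at a jump,
$x$ stays fixed while $V$ runs from one value to the other. A dot
denotes $d/ds$. A {\em leg} is any part of the path, starting at $s=0$,
and $\phi(s)=\int\Delta^mdx$ is the adiabatic phase counted from its
start. A leg may run against the direction of flight; the inverse of
its evolution matrix is then used.

Up to an overall phase, the flavor evolution matrix of a leg is
\be
T(s)=U(\theta^m(s))\,D(\phi(s))\,W(s)\,U^T(\theta^m(0)).
\label{T}
\ee
Substitution in the evolution equation gives the standard equation in
the adiabatic basis,
\be
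\dot W=Q(q_0)W,\quad W(0)=1,\quad q_0=\dot\theta^me^{i\phi}.
\label{W}
\ee
As in the theory of the WKB series \cite{Atk}, errors will be
controlled by a total variation, here that of the mixing angle:
\be
\Theta\equiv\int|q_0|\,ds=\int|d\theta^m| .
\ee

We need two elementary estimates; $\|\cdot\|$ is the operator norm.
First, let $\dot W=AW$ and $\dot W_*=A_*W_*$, with anti-Hermitian
$A,A_*$ and $W(0)=W_*(0)=1$. Integrating
$d(W_*^\dagger W)/ds=W_*^\dagger(A-A_*)W$ gives
\be
\|W-W_*\|\le\int\|A-A_*\|\,ds .
\label{duh}
\ee
Second, the projectors on unit vectors $\psi,\psi_*$ differ in norm by
$(1-|\psi^\dagger\psi_*|^2)^{1/2}\le\|\psi-\psi_*\|$. The error of a
product of unitary matrices is at most the sum of the errors of its
factors. Hence, for any oscillation probability and any unitary
approximation,
\be
|\delta P|\le\sum_{\rm legs}\|\delta W\| .
\label{dP}
\ee

For a symmetric profile one leg suffices, running from the midpoint
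$\bar x$ to the exit point $x_f$. The Hamiltonian is real and
symmetric, so the first half of the path contributes $T^T$ and the
whole path $TT^T$. Let $(a,b)^T$ be the first column of $W\in SU(2)$
at the end of the leg, and let $\theta_s$ and $\phi_s$ be the values
of $\theta^m$ and $\phi$ there. Then
\be
TT^T=U(\theta_s)\begin{pmatrix}X&iY\\ iY&X^*\end{pmatrix}U^T(\theta_s),
\ee
with
\be
X=e^{i\phi_s}(a^2+b^{*2}),\qquad Y=2\im(ab).
\label{XY}
\ee
Taking the matrix element between $\nu_2=(\sin\theta,\cos\theta)^T$
and $\nu_e$, we obtain the exact relation
\bea
&&P_{\nu_2\to\nu_e}=\sin^2\theta\,(\re X)^2\nonumber\\
&&\quad+\left[\im X\sin(2\theta_s-\theta)
-Y\cos(2\theta_s-\theta)\right]^2.
\label{P}
\eea

The second order result of \cite{IKSW} is a limit of (\ref{P}).
Include the surface jump in the leg, so that $\theta_s=\theta$. Then
$X=e^{i\phi_s}+O(\epsilon^2)$ and
$Y=2\int\sin\phi\,d\theta^m+O(\epsilon^3)$. By (\ref{zeta}),
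$\Delta^m\sin2(\theta^m-\theta)=V\sin2\theta$. An integration by parts
therefore gives $Y=-I\sin2\theta+O(\epsilon^3)$, where
$I=\int_{\bar x}^{x_f}V\cos\phi\,dx$. With $|X|^2+Y^2=1$ this yields
\be
P_{\nu_2\to\nu_e}=\sin^2\theta
+\sin^22\theta\,[I\sin\phi_s+I^2\cos2\theta]+O(\epsilon^3).
\ee

No order of the expansion at fixed adiabatic phase grows with the path
length. To see this, replace $\epsilon$ by $t\epsilon$ in $\theta^m$,
but not in $\phi$. The generator in (\ref{W}) is $Q(e^{i\phi})$ times
\be
\dot\theta^m=\frac{t\,\dot\epsilon\,\sin2\theta}
{2(1-t\epsilon e^{2i\theta})(1-t\epsilon e^{-2i\theta})}.
\label{thdot}
\ee
Fix $0<\rho<1$, and let $\epsilon_{max}=\max|\epsilon|$ and
$v=\int|dV|/\max|V|$. For complex $|t|\le\rho/\epsilon_{max}$ the
integral of $|\dot\theta^m|$ is at most $\rho v/[2(1-\rho)^2]$. The
Dyson series then converges uniformly, so $W$ is analytic in $t$ and
bounded by the exponential of this number. By Cauchy's inequality, the
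term of order $k$ has norm at most
\be
\exp\left[\frac{\rho v}{2(1-\rho)^2}\right]
\left(\frac{\epsilon_{max}}{\rho}\right)^k ,
\ee
whatever the length of the path. The series thus converges for
$\epsilon_{max}<1$. The poles of (\ref{thdot}) at $|t\epsilon|=1$ call
for a different expansion at higher energies.

\section{Cubically convergent perturbation theory}

We split a known factor off $W$, in such a way that the remainder
obeys an equation of the same form (\ref{W}) with a smaller coupling.
Starting from $q_0$, define
\bea
z_n(s)&=&\int_0^sq_n\,ds',\label{z}\\
\chi_n(s)&=&\int_0^s\frac{2\im(z_n^*q_n)}{1+|z_n|^2}\,ds',\label{chi}\\
q_{n+1}&=&e^{i\chi_n}\,\frac{z_n^2\,q_n^*}{1+|z_n|^2},\label{q}
\eea
and the $SU(2)$ matrices
\be
F_n=R_n\,D(\chi_n),\qquad R_n=\frac{1+Q(z_n)}{\sqrt{1+|z_n|^2}} .
\ee
We will show that, for every $n$,
\be
W=F_0F_1\cdots F_{n-1}W_n,\qquad \dot W_n=Q(q_n)W_n,
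\label{prod}
\ee
with $W_n(0)=1$, and that
\be
\|W-F_0F_1\cdots F_{n-1}\|\le g_n(\Theta).
\label{main}
\ee
Here $g_n$ is the $n$-th iterate of
\be
g(\Theta)=\Theta-\arctan\Theta .
\ee

The strategy of iterated factorization is Fer's \cite{Fer}. The form
of $F_n$ is used in unitary integration \cite{UR}, where $z$ must solve
a Riccati equation. Absorbing diagonal terms into the phase follows
\cite{IS04,IKSW}, and iterated rotations were studied for constant
density in \cite{DPZ}. The recursion (\ref{z})--(\ref{q}) and the bound
(\ref{main}) are, to our knowledge, new.

To derive (\ref{prod}), drop the index $n$ and set $N=1+|z|^2$. Since
$\dot R=Q(q)/\sqrt N-(\dot N/2N)R$ and $R^\dagger=[1-Q(z)]/\sqrt N$,
\be
R^\dagger[Q(q)R-\dot R]
=\frac{[1-Q(z)]Q(q)Q(z)+\dot N/2}{N}.
\ee
Now use
\bea
&&Q(q)Q(z)=-{\rm diag}(q^*z,\,qz^*),\quad \dot N/2=\re(z^*q),
\nonumber\\
&&Q(z)Q(q)Q(z)=-Q(z^2q^*).
\eea
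The result is
\be
R^\dagger[Q(q)R-\dot R]=\frac{i\im(z^*q)\,\sigma_3+Q(z^2q^*)}{N}.
\ee
The diagonal term equals $i\dot\chi\sigma_3/2$ and is removed by
$D(\chi)$. Since $D^\dagger(\chi)Q(p)D(\chi)=Q(e^{i\chi}p)$, what
remains is $Q(q_{n+1})$. This proves (\ref{prod}) by induction.

To derive (\ref{main}), let $\Theta_n(s)=\int_0^s|q_n|ds'$. Then
$|z_n|\le\Theta_n$, and (\ref{q}) gives
\be
\dot\Theta_{n+1}=\frac{|z_n|^2}{1+|z_n|^2}\,\dot\Theta_n
\le\frac{\Theta_n^2}{1+\Theta_n^2}\,\dot\Theta_n .
\ee
Integration yields $\Theta_{n+1}\le g(\Theta_n)$. As $g$ is increasing,
$\Theta_n\le g_n(\Theta)$. Finally, $\|W_n-1\|\le\Theta_n$ by
(\ref{duh}), which proves (\ref{main}).

The bound has three properties.

(i) The product converges for every finite $\Theta$. Indeed,
$0<g(\Theta)<\Theta$ for $\Theta>0$, so $g_n(\Theta)$ decreases to the
only fixed point of $g$, which is zero.

(ii) The convergence is cubic. From $g(\Theta)\le\Theta^3/3$,
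\be
g_n(\Theta)\le\sqrt3\,\big(\Theta/\sqrt3\big)^{3^n}.
\ee
Each factor costs three real integrals along the path. Two factors
involve fourfold nested integrals and leave an error $O(\Theta^9)$. At
the same depth of nesting the Magnus series leaves $O(\Theta^5)$.

(iii) The bound is sharp. Across a single jump all $q_n$ are real and
of one sign, so $W_n$ is a rotation by exactly $g_n(\Theta)$. The error
is then $2\sin[g_n(\Theta)/2]$.

With two factors the amplitudes entering (\ref{XY}) are
\be
\begin{pmatrix}a\\ b\end{pmatrix}
=\frac{e^{i(\chi_0+\chi_1)/2}}{\sqrt{(1+|z_0|^2)(1+|z_1|^2)}}
\begin{pmatrix}1-z_0^*z_1e^{-i\chi_0}\\ z_0+z_1e^{-i\chi_0}\end{pmatrix},
\label{ab}
\ee
where $\chi_{0,1}$ are given by (\ref{chi}) and
\be
z_0=\int e^{i\phi}d\theta^m,\quad
z_1=\int\frac{z_0^2\,e^{i(\chi_0-\phi)}}{1+|z_0|^2}\,d\theta^m .
\ee
Equations (\ref{P}) and (\ref{ab}) form our two-neutrino formula for a
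symmetric profile. Its error is at most $2g_2(\Theta)$. Setting
$z_1=\chi_1=0$ gives the one-factor formula, with error at most
$2g(\Theta)$.

It remains to bound $\Theta$ in the Earth. From (\ref{zeta}),
\be
\left|\frac{d\theta^m}{d\ln|V|}\right|
=\frac{|\epsilon|\sin2\theta}{2(1-2\epsilon\cos2\theta+\epsilon^2)}
\le\frac{\cot\theta}{4}.
\label{kappa}
\ee
For neutrinos the middle expression is even in $\ln\epsilon$ and
decreases with $|\ln\epsilon|$. For antineutrinos it is smaller.

We take the PREM profile \cite{PREM} with the ocean replaced by upper
crust. The electron fraction is 0.466 in the core and 0.494 outside
it. The crust consists of two uniform layers, the outer one of density
2.6 g/cm$^3$. The density rises from 3.381 to 5.566 g/cm$^3$ in the
mantle, and from 9.903 to 13.088 g/cm$^3$ in the core. It increases
with depth everywhere except at the top of the mantle, where it first
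falls to 3.360 g/cm$^3$. This dip adds less than 0.0131 to the
variation of $\ln V$.

Let $\epsilon_1$ and $\epsilon_2$ correspond to $N_e/N_A=1.28$ and
6.10 cm$^{-3}$, which bracket the profile. On the leg from the midpoint
of any trajectory to just below the surface,
\be
\Theta\le\frac12\arg\frac{e^{2i\theta}-\epsilon_2}{e^{2i\theta}-\epsilon_1}
+0.0033\cot\theta .
\label{ThE}
\ee
By the symmetry of (\ref{kappa}), the right-hand side grows with $E$
until $\epsilon_1\epsilon_2=1$, where it has its maximum. For
$\sin^2\theta=0.31$ and $\Delta m^2=7.5\cdot10^{-5}$ eV$^2$ one has
$\epsilon=2.035\cdot10^{-3}(E/{\rm MeV})(N_e\,{\rm cm}^3/N_A)$. This
gives the first three rows of Table~\ref{tab}. In particular,
Eqs.~(\ref{P}) and (\ref{ab}) are accurate to $3.9\cdot10^{-5}$ at
every energy and nadir angle.

\begin{table}[t]
\caption{\label{tab}Upper bounds on $|\delta P|$ with $n$ factors per
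leg, for the solar parameters and all PREM trajectories. The entries
follow from (\ref{dP}) and (\ref{main}). The first three rows refer to
Eq.~(\ref{P}), the last to the division into eight legs.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Energy & $\Theta\le$ & $n=1$ & $n=2$ & $n=3$\\ \hline
$\le15$ MeV & 0.079 & $3.3\cdot10^{-4}$ & $3\cdot10^{-12}$ & $3\cdot10^{-36}$\\
$\le50$ MeV & 0.265 & $1.3\cdot10^{-2}$ & $1.6\cdot10^{-7}$ & $4\cdot10^{-22}$\\
any & 0.512 & $7.8\cdot10^{-2}$ & $3.9\cdot10^{-5}$ & $5\cdot10^{-15}$\\
any & 0.1, 0.054 & $1.6\cdot10^{-3}$ & $5\cdot10^{-11}$ & $3\cdot10^{-33}$
\end{tabular}
\end{ruledtabular}
\end{table}

A finer division of the path does much better. The uniform crust
layers and the jumps bounding the mantle can be treated exactly, since
the flavor state is continuous across a jump. The rest consists of at
most four passages: down and up through the mantle, each with
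$\int|d\ln V|\le0.512$, and down and up through the core, each with
$\int|d\ln V|\le0.28$. Divide each passage into two legs, starting from
the point that halves this variation. By (\ref{kappa}),
\be
|q_0|\le0.385\,|\dot V/V| ;
\label{385}
\ee
the constant is 0.373, but we round it up for later use. Thus
$\Theta\le0.1$ on the four mantle legs and $\Theta\le0.054$ on the four
core legs. The total error is at most $4g_n(0.1)+4g_n(0.054)$, which is
the last row of Table~\ref{tab}. Symmetry of the profile is not needed
here, and a single factor per leg already guarantees 0.16\%.

The 1-3 resonance region is covered as well. For $\sin^2\theta=0.022$,
Eq.~(\ref{ThE}) gives $\Theta\le1.21$ at all energies. With two legs
on each half of the path, two factors give
$|\delta P|\le4g_2(0.605)<3.1\cdot10^{-4}$ in the two-neutrino problem.

More generally, $0<\theta^m<\pi/2$. Any stretch on which $V$ is
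monotonic therefore splits into two legs with $\Theta<\pi/4$. Three
factors describe it to $2g_3(\pi/4)<1.3\cdot10^{-10}$, for any energy,
mixing angle and length.

\section{Extension to three-neutrino mixing}

In the mass basis, with a suitable phase of $\nu_3$, the Hamiltonian is
real \cite{IKSW}:
\bea
{\cal H}&=&{\rm diag}(d_1,d_2,d_3)+Vuu^T,\nonumber\\
u^T&=&(c_{13}c_{12},\,c_{13}s_{12},\,s_{13}),
\eea
where $d_j=\Delta m^2_{j1}/2E$. We assume that the $d_j$ are distinct
and all $u_j>0$. The parameters $\theta_{23}$ and $\delta_{cp}$ enter
only in the conversion to the flavor basis. In terms of the evolution
matrix $S$ in the mass basis,
$P_{\nu_i\to\nu_e}=|\sum_ju_jS_{ji}|^2$.

The characteristic polynomial is $[1-Vf(\lambda)]\prod_j(\lambda-d_j)$,
with $f(\lambda)=\sum_ju_j^2/(\lambda-d_j)$. Between neighboring $d_j$
the function $f$ has a zero $\mu$, which is not an eigenvalue for any
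$V$. These zeros therefore separate the eigenvalues $\lambda_j(V)$,
labeled by $\lambda_j(0)=d_j$.

Let $O(V)$ be the orthogonal matrix of eigenvectors, with $O(0)=1$. Set
$w=O^Tu$, $K=O^TdO/dV$ and $\lambda_{jk}=\lambda_j-\lambda_k$. First
order perturbation theory gives the known relations \cite{XZZ}
\be
\frac{d\lambda_j}{dV}=w_j^2,\quad
K_{jk}=\frac{w_jw_k}{\lambda_{kj}},\quad
\frac{d\ln w_j}{dV}=\sum_{k\ne j}\frac{w_k^2}{\lambda_{jk}},
\label{rge}
\ee
and $K_{jj}=0$. With $\phi_j=\int\lambda_jdx$, the evolution matrix of
a leg is
\be
S=O(V(s))\,{\rm diag}(e^{-i\phi_j})\,W\,O^T(V(0)),
\ee
where
\be
\dot W=AW,\qquad A_{jk}=-e^{i(\phi_j-\phi_k)}K_{jk}\dot V .
\ee

The matrix $R_n$ of Section III has an analogue for any anti-Hermitian
$A$, in any dimension. Define
\be
Z=\int_0^sA\,ds',\quad C=\sqrt{1-Z^2},\quad R=(1+Z)C^{-1}.
\label{gen}
\ee
The matrix $R$ is unitary. Writing $W=RW_1$, we have
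$\dot W_1=A_1W_1$ with the anti-Hermitian generator
$A_1=R^\dagger(AR-\dot R)$. Since $ARC-d(RC)/ds=AZ$, we find
$A_1C-\dot C=R^\dagger AZ$. Subtracting the adjoint equation removes
$\dot C$:
\be
A_1C+CA_1=R^\dagger AZ-ZAR .
\label{lyap}
\ee
In a basis where $Z={\rm diag}(i\tan\alpha_j)$, $|\alpha_j|<\pi/2$, one
has $C={\rm diag}(\sec\alpha_j)$ and $R={\rm diag}(e^{i\alpha_j})$. So
(\ref{lyap}) determines $A_1$ element by element, and
\bea
|(A_1)_{jk}|&\le&
\frac{|\tan\alpha_j|+|\tan\alpha_k|}{\sec\alpha_j+\sec\alpha_k}\,|A_{jk}|
\nonumber\\
&\le&\frac{\|Z\|}{\sqrt{1+\|Z\|^2}}\,|A_{jk}| .
\eea
Let $\Xi(s)=\int_0^s\|A\|_Fds'$, where $\|\cdot\|_F$ is the Frobenius
norm. Then $\|Z\|\le\Xi$, and integration as in Section III gives
\be
\int\|A_1\|_F\,ds\le h(\Xi),\qquad h(\Xi)=\sqrt{1+\Xi^2}-1 .
\label{h}
\ee
Repeating the step $n$ times, we obtain a product of $n$ factors
(\ref{gen}) whose error is at most the $n$-th iterate $h_n(\Xi)$. Since
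$h(\Xi)<\min(\Xi,\Xi^2/2)$, it converges quadratically for every
finite $\Xi$.

There is also a bound in the operator norm. If $M$ is the right-hand
side of (\ref{lyap}), then $A_1=\int_0^\infty e^{-tC}Me^{-tC}dt$. As
$C\ge1$, this gives $\|A_1\|\le\|A\|\,\|Z\|$, and hence
\be
\int\|A_1\|\,ds\le\frac12\Big(\int\|A\|\,ds\Big)^2 .
\label{op}
\ee

For neutrinos, $\Xi$ has a bound that involves no oscillation
parameters. Choose a zero $\mu$ of $f$ with
$\lambda_j<\mu<\lambda_k$, and put $p=\mu-\lambda_j$ and
$r=\lambda_k-\mu$. By (\ref{rge}),
\be
\frac{d}{dV}\arctan\sqrt{\frac rp}
=\frac{p\,w_k^2+r\,w_j^2}{2(p+r)\sqrt{pr}}\ge|K_{jk}| .
\ee
Each of the three pairs thus has $\int|K_{jk}|dV\le\pi/2$. A monotonic
stretch of the profile has $\Xi\le3\pi/\sqrt2$, and splits into two
legs with $\Xi<3.34$. The successive iterates $h_n(3.34)$ are below
\bea
&&2.487,\quad1.681,\quad0.956,\quad0.3835,\quad0.0711,\nonumber\\
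&&2.53\cdot10^{-3},\quad3.3\cdot10^{-6},\quad5.5\cdot10^{-12}.
\eea
Below the crust, a PREM trajectory has at most four monotonic
stretches. Eight factors per leg therefore give every three-neutrino
probability to $5\cdot10^{-11}$, for all energies, masses and mixing
angles.

For solar and supernova neutrinos three factors are enough in
practice. Write $A=[Q(q_0)\oplus0]+A^{(3)}$, where $q_0=A_{21}$ and
$A^{(3)}$ contains the couplings to $\nu_3$. Apply
(\ref{z})--(\ref{q}) twice to $q_0$, and put
$W=(F_0F_1\oplus1)\tilde W$. The generator of $\tilde W$ is
$[Q(q_2)\oplus0]+B$, where $B$ is $A^{(3)}$ conjugated by
$F_0F_1\oplus1$. We drop $Q(q_2)$ and apply (\ref{gen}) once to $B$.
This gives
\be
W\simeq(F_0F_1\oplus1)
\left[1+\frac Z\eta+\frac{Z^2}{\eta(1+\eta)}\right],
\label{three}
\ee
where $\eta=\sqrt{1+|y|^2}$ and
\be
Z=\begin{pmatrix}0&-y^\dagger\\ y&0\end{pmatrix},\quad
y=\int(A_{31},A_{32})F_0F_1\,ds .
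\ee
By (\ref{duh}), (\ref{main}) and (\ref{op}), the error of
(\ref{three}) is
\be
\|\delta W\|\le g_2(\Theta)+\tfrac12\Theta_{(3)}^2 ,
\label{err3}
\ee
with $\Theta=\int|q_0|ds$ and $\Theta_{(3)}=\int\|A^{(3)}\|ds$.

We now bound these two integrals for $E\le100$ MeV. We take the solar
parameters of Section III, $s_{13}\le0.15$, and
$|\Delta m^2_{31}|\ge2.4\cdot10^{-3}$ eV$^2$ of either sign. In the
Earth $2E|V|\le9.4\cdot10^{-5}$ eV$^2$. By (\ref{rge}), each
$\lambda_j-d_j$ lies between 0 and $V$, so that
\bea
&&|\lambda_{31}|,|\lambda_{32}|\ge\Gamma,\qquad
2E\Gamma=2.23\cdot10^{-3}\ {\rm eV}^2,\nonumber\\
&&2E\lambda_{21}\le1.69\cdot10^{-4}\ {\rm eV}^2 .
\eea
The last relation in (\ref{rge}) gives
$w_3\le s_{13}e^{|V|/\Gamma}<0.157$, and therefore
\be
\|A^{(3)}\|\le0.157\,|\dot V|/\Gamma .
\ee
On each of the eight legs of Section III, the variation of $N_e/N_A$
is at most $2.76\cdot0.256$ cm$^{-3}$ (mantle) or $6.10\cdot0.14$
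cm$^{-3}$ (core). In both cases
$\Theta_{(3)}\le10^{-3}E/(100\ {\rm MeV})$.

For $\Theta$, write $(w_1,w_2)=\sqrt\gamma\,(\cos\theta^m,\sin\theta^m)$
with $\gamma=1-w_3^2>0.975$, and let $\zeta=\lambda_{21}e^{2i\theta^m}$.
Equations (\ref{rge}) give
\be
\frac{d\zeta}{dV}=-\gamma-ie^{2i\theta^m}\sin2\theta^m\,
\frac{w_3^2\lambda_{21}^2}{\lambda_{31}\lambda_{32}} .
\ee
The last term is smaller than $1.5\cdot10^{-4}$ in modulus. Hence
$\zeta=\zeta_0-\tilde V$, where $\tilde V=\int_0^V\gamma\,dV'$ and
$|\zeta_0-d_2e^{2i\theta_{12}}|<1.9\cdot10^{-4}d_2$. This has the form
(\ref{zeta}), with a vacuum angle within $10^{-4}$ of $\theta_{12}$.
Since $K_{12}=\gamma\im\zeta/(2|\zeta|^2)$ and
$|\tilde V|\ge0.975|V|$, the inequality in (\ref{kappa}) gives
\be
|V|K_{12}\le\frac{\cot(\theta_{12}-10^{-4})}{4\cdot0.975}<0.385 .
\ee
So (\ref{385}) also holds for three neutrinos, and the bounds on
$\Theta$ for the eight legs are unchanged.

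Summing (\ref{err3}) over the legs, we find for every trajectory and
$E\le100$ MeV
\be
|\delta P|\le5\cdot10^{-11}
+4\cdot10^{-6}\left(\frac{E}{100\ {\rm MeV}}\right)^2 .
\label{final}
\ee
This holds in all channels, for neutrinos and antineutrinos, and for
both mass orderings. One more step (\ref{gen}) replaces
$\Theta_{(3)}^2/2$ by $\Theta_{(3)}^4/8$, which reduces the last term
to at most $10^{-12}$.

\section{Conclusion}

We have expressed neutrino propagation in matter as a product of
unitary factors, each built from integrals of the preceding ones. The
product converges without any condition on the energy, the path length
or the size of the density variations. For two neutrinos its error
obeys the sharp recursion
$$
\Theta\to\Theta-\arctan\Theta ,
$$
starting from the total variation of the mixing angle in matter.

For the solar parameters, the formula (\ref{P}), (\ref{ab}) has a
proven error below $4\cdot10^{-5}$ at all energies. This compares with
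the estimated few percent up to 70--80 MeV of \cite{IKSW} and the
numerically tested 1\% of \cite{IS08}. It requires six real integrals
besides the adiabatic phase. Treating mantle and core separately
lowers the bound to $5\cdot10^{-11}$. The third neutrino is included
through (\ref{three}), with the error (\ref{final}), or at any energy
through (\ref{gen}).

All accuracies quoted for our formulas are evaluations of the
inequalities derived above; no numerical solution of the evolution
equation was used. They bound the truncation error for a given profile
and given parameters. They do not include quadrature errors or
uncertainties in these inputs, and we make no claim about speed
relative to numerical codes.

\end{document}
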